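# On the p-affine surface area of arbitrary convex bodies

Claude

*Autonomous unpublished manuscript*

The affine surface area was first defined for smooth hypersurfaces, as the integral of a power of the Gauss curvature. Much of its use in convexity rests on the later discovery that smoothness is not needed [L], [Lu 1], [S-W 1]. Schütt and Werner [S-W 1] recovered it, for every convex body, from the volumes of the floating bodies. Meyer and Werner [M-W 1] did the same with the Santaló regions.

Lutwak [Lu 2] embedded this invariant in the family of $p$-affine surface areas $O_p$. These were extended to arbitrary convex bodies as boundary integrals by Hug [H 1] for $p>0$, and by Schütt and Werner [S-W 2] for all $p\ne-n$. To interpret them geometrically, Meyer and Werner [M-W 2] introduced the generalized Santaló bodies
$$S_\beta(K,t)=\Big\{z\in K:\int_{K^0}\frac{dy}{(1-\langle z,y\rangle)^\beta}\le t\Big\}.$$
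Their main theorem says that for $\beta>\frac{n+1}2$ and $K$ of class $C^3_+$ (they remark that $C^2_+$ suffices),
$$\lim_{t\to\infty}\Big(\frac t{c_{n,\beta}}\Big)^{\frac2{2\beta-n-1}}\big(|K|-|S_\beta(K,t)|\big)=O_{n(2\beta-n-2)}(K^0).\tag{1}$$
Here $c_{n,\beta}=2^{\frac{n-1}2}v_{n-1}B(\frac{n+1}2,\beta-\frac{n+1}2)$, and $v_m$ is the volume of the Euclidean unit ball of $\mathbf R^m$. For smooth bodies they also treated the endpoint $\beta=\frac{n+1}2$ and the polar of the floating body.

Later interpretations of $O_p$, such as [S-W 2], [W-Y], [H-S-W], use other families of bodies, with the curvature built into a weight. Besau and Werner [B-W] extended the result on the polar of the floating body to the class $C^{1,1}$. To our knowledge, (1) has been proved for arbitrary convex bodies only when $\beta=n+1$, the case of [M-W 1]. The rolling-ball majorant used there is guaranteed to be integrable only for $\beta>n$.

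In this paper we remove the smoothness assumption. We prove that **(1) holds for every convex body and every $\beta>\frac{n+1}2$ other than $\beta=\frac{n+2}2$**, whether the right-hand side is finite or not. The exception, which corresponds to $p=0$, is necessary. At that exponent we show that (1) survives as a sharp inequality, that equality fails for every polytope, and that for most convex bodies the limit does not exist. We also extend to all convex bodies the logarithmic formula at the endpoint and the formula for the polar of the floating body.

As in [S-W 1] and [M-W 1], we compute a limit at almost every boundary point and then justify the passage to the integral. The rolling ball is replaced by an estimate for the distribution of cap volumes, in terms of the curvature of the polar body. The exceptional exponent is handled by a differential inequality in $t$. The first part of the paper contains the definitions and the estimates for caps, and the second part contains the limit theorems.

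---

Throughout, $n\ge2$, $K\subset\mathbf R^n$ is a convex body with $0$ in its interior, and $L=K^0$. The origin need not be the Santaló point. We write $\|\cdot\|_K$ for the gauge and $h_K$ for the support function. The symbols $\lesssim$, $\approx$ and $C, C_1,\dots$ involve positive constants that depend only on $n$ and $\beta$. For classical facts about convex bodies we refer to [Sch].

Let $N$ be the outer normal, $\mu_K$ the surface measure and $d\nu_K=\langle x,N(x)\rangle\,d\mu_K$. Lebesgue measure in polar coordinates $z=rx$, $x\in\partial K$, is $r^{n-1}dr\,d\nu_K(x)$. By Alexandrov's theorem almost every $x\in\partial K$ is a *normal point*, that is, a point where $\partial K$ is twice differentiable. At such a point, with $\kappa$ the Gauss curvature, put
$$k_K(x)=\frac{\kappa(x)}{\langle x,N(x)\rangle^{n+1}},\qquad x^*=\frac{N(x)}{\langle x,N(x)\rangle}\in\partial L .$$
The $p$-affine surface area is
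$$O_p(K)=\int_{\partial K}k_K^{\frac p{n+p}}\,d\nu_K\in[0,\infty].$$
A negative power of $0$ is read as $\infty$, and $O_0(K)=n|K|$.

Volume-preserving linear maps, acting on $L$ by the inverse transpose, leave all these quantities unchanged. At a normal point we may therefore assume that $x=N(x)=e_n$, and that near $x$ the boundary is the graph
$$z_n=1-f(z'),\qquad f(z')=\tfrac12\langle Az',z'\rangle+o(|z'|^2),\qquad \det A=k_K(x).\tag{2}$$

The functions $u_K=\frac12\|\cdot\|_K^2$ and $u_L$ are Legendre transforms of each other. By (2), $\det\nabla^2u_K(rx)=k_K(x)$ for $r>0$. McCann's change of variables [Mc, Corollary 4.3 and Proposition A.1], applied to $u_K$, gives the following fact (see also [H 2] and [C+, Section 3]).

**(D)** *The map $x\mapsto x^*$ is a bijection from $\{k_K>0\}$ onto $\{k_L>0\}$. It satisfies $k_L(x^*)=1/k_K(x)$, and it carries $k_K\,d\nu_K$ to the restriction of $\nu_L$ to $\{k_L>0\}$.*

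In particular, for $q>0$,
$$\int_{\partial K}k_K^q\,d\nu_K=\int_{\{k_L>0\}}k_L^{1-q}\,d\nu_L.\tag{3}$$

For $x\in\partial K$ and $h>0$ let
$$w(x,h)=|\{y\in L:\langle x,y\rangle\ge1-h\}|,\qquad \omega_h(x)=h^{-\frac{n+1}2}w(x,h).$$
A homothety centered at a point of $L$ where $\langle x,\cdot\rangle=1$ shows that
$$w(x,sh)\le s^nw(x,h)\qquad(s\ge1).\tag{4}$$
For $y\in L$ let $M(y)=L\cap(2y-L)$ be the Macbeath region. Put $a_n=2^{\frac{n+1}2}v_{n-1}/(n+1)$.

**Lemma 1.** *(i) If $x$ is a normal point of $\partial K$, then $\lim_{h\to0}\omega_h(x)=a_nk_K(x)^{1/2}$.*

*(ii) If $\eta$ is a normal point of $\partial L$, then $\liminf_{s\to0}s^{-\frac{n+1}2}|M((1-s)\eta)|\ge v_{n-1}k_L(\eta)^{-1/2}$.*

**Proof.** (i) Use (2). Then $\omega_h(x)=|P_h|$, where $P_h$ is the set of $(y',s)\in\mathbf R^{n-1}\times[0,1]$ with $(\sqrt h\,y',1-hs)\in L$. Testing against the boundary points $(\sqrt h\,z',1-f(\sqrt h\,z'))$ of $K$ gives the condition
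$$\langle y',z'\rangle-(1-hs)f(\sqrt h\,z')/h\le s .$$
The left-hand side tends to $\langle y',z'\rangle-\frac12\langle Az',z'\rangle$, locally uniformly in $z'$. Hence the $P_h$ are uniformly bounded for small $h$, and a point outside
$$P=\{(y',s):0\le s\le1,\ \langle y',z'\rangle-\tfrac12\langle Az',z'\rangle\le s\text{ for all }z'\}$$
is eventually outside $P_h$. If $\det A=0$, then $|P|=0$ and we are done.

Otherwise $P=\{\frac12\langle A^{-1}y',y'\rangle\le s\le1\}$, which has volume $a_n\sqrt{\det A}$. For an interior point of $P$ and small $h$, the left-hand side above has a local maximum in $z'$ with value less than $s$. A local maximum of a linear functional on $K$ is global, so the point lies in $P_h$. Thus $|P_h|\to|P|$.

(ii) Use (2) for $L$ at $\eta$. For $\varepsilon>0$ and small $s$, the cylinder
$$\{\langle(A+\varepsilon I)z',z'\rangle\le s,\ |z_n-(1-s)|\le s/2\}$$
lies in $L$ and is symmetric about $(1-s)\eta$. Its volume is $v_{n-1}s^{\frac{n+1}2}\det(A+\varepsilon I)^{-1/2}$. ∎

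The next lemma is an instance of the classical device of analytic interpolation [St].

**Lemma 2.** *Let $\psi_1,\psi_2$ be real Borel functions on Borel sets $E_1,E_2\subset\mathbf R^m$. Suppose that $\Delta(z,y)=\psi_1(z)+\psi_2(y)-\langle z,y\rangle\ge0$ on $E_1\times E_2$. Then for $\tau>0$ and $F,G\ge0$,*
$$\int_{E_1}\int_{E_2}e^{-\tau\Delta(z,y)}F(z)G(y)\,dy\,dz\le\Big(\frac{2\pi}\tau\Big)^{m/2}\|F\|_2\|G\|_2 .$$

**Proof.** By monotone convergence we may assume that the sets and all four functions are bounded. The left-hand side is then an entire function $I(\tau)$, bounded on $\operatorname{Re}\tau\ge0$. For imaginary $\tau$ the factors $e^{-\tau\psi_i}$ have modulus one, and Plancherel's theorem gives
$$|\tau|^{m/2}|I(\tau)|\le(2\pi)^{m/2}\|F\|_2\|G\|_2.$$
The function $\tau^{m/2}I(\tau)$ has polynomial growth in the right half-plane. By the Phragmén–Lindelöf principle it satisfies the same bound there. ∎

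We now come to the estimate that replaces the rolling ball.

**Lemma 3.** *For $0<h<1$ and $\lambda>0$,*
$$\int_{\{\omega_h\ge\lambda\}}\omega_h^2\,d\nu_K\le C\,\nu_L\{k_L\le C\lambda^{-2}\}.$$
*If $\lambda>|L|$, this holds for all $h>0$.*

**Proof.** The last assertion follows from the first, since $\omega_h\le|L|$ for $h\ge1$. Let $h<1$, and put
$$D(x)=\{\eta\in\partial L:\langle x,\eta\rangle>1-h\},\qquad E=\{k_L\le C_1\lambda^{-2}\},\qquad C_1=(2n)^{n+1}v_n^2.$$

Suppose that $\omega_h(x)\ge\lambda$, and write $w=w(x,h)$. Polar coordinates give $w\le h\,\nu_L(D(x))$. The affine isoperimetric inequality, valid for every convex body $\Gamma$ [Lu 1], [H 1], states that
$$\int_{\partial\Gamma}\kappa^{\frac1{n+1}}d\mu_\Gamma\le nv_n^{\frac2{n+1}}|\Gamma|^{\frac{n-1}{n+1}}.$$
Apply it to the cap of volume $w$. Since $k_L^{1/(n+1)}d\nu_L=\kappa^{1/(n+1)}d\mu_L$ and $\lambda^2\le w^2h^{-(n+1)}$, we obtain
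$$\nu_L(D(x)\setminus E)\le\Big(\frac{\lambda^2}{C_1}\Big)^{\frac1{n+1}}nv_n^{\frac2{n+1}}w^{\frac{n-1}{n+1}}\le\frac w{2h}.$$
Hence $\nu_L(D(x)\cap E)\ge w/(2h)$, that is,
$$\omega_h(x)\le2h^{-\frac{n-1}2}\nu_L(D(x)\cap E).\tag{5}$$

Now let $f\ge0$ on $\partial K$. Apply Lemma 2 in $\mathbf R^n$ with $\psi_1=u_K$, $\psi_2=u_L$ and $\tau=1/h$. Take $F(rx)=f(x)$ and $G(s\eta)=1_E(\eta)$ for $r,s\in[1,1+\sqrt h]$, and let both vanish elsewhere. For such $r,s$ and $\eta\in D(x)$,
$$\Delta(rx,s\eta)=\tfrac12(r-s)^2+rs(1-\langle x,\eta\rangle)\le5h .$$
Therefore
$$e^{-5}h\int f(x)\,\nu_L(D(x)\cap E)\,d\nu_K(x)\le(2\pi h)^{n/2}\,2^{n-1}\sqrt h\,\|f\|_{L^2(\nu_K)}\,\nu_L(E)^{1/2}.$$
So the right-hand side of (5) has $L^2(\nu_K)$-norm at most $C\nu_L(E)^{1/2}$. ∎

We also need to match points near $\partial L$ with points near $\partial K$. Correspondences of this kind, between caps of a body and of its polar, appear in [N-N-R] and [A-A-F-M]. We obtain one from the logarithmic Laplace transform, as used by Klartag [K]. Put $\theta(y)=1-\|y\|_L$.

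**Lemma 4.** *There are $s_n\in(0,\frac12)$, depending only on $n$, and a positive continuous function $\Omega$ on $L'=\{y:0<\theta(y)<s_n\}$ with the following properties.*

*(i) $\Omega(y)\ge\theta(y)^{-\frac{n+1}2}|M(y)|$.*

*(ii) $\Omega((1-s')\eta)\approx\Omega((1-s)\eta)$ for $\eta\in\partial L$ and $s/2\le s'\le s<s_n$.*

*(iii) There is a continuous injection $y\mapsto(x,h)$ of $L'$ into $\partial K\times(0,\frac12)$ under which*
$$h\approx\theta(y),\qquad\omega_h(x)\approx\Omega(y),\qquad dy\lesssim\omega_h(x)^2\,dh\,d\nu_K(x).$$

**Proof.** Let $\Lambda(\xi)=\ln\int_Le^{\langle\xi,z\rangle}dz$, and let $\mu_\xi$ be the probability measure on $L$ with density $e^{\langle\xi,z\rangle-\Lambda(\xi)}$. Its barycenter is $y=\nabla\Lambda(\xi)$ and its covariance matrix is $\nabla^2\Lambda(\xi)$. The map $\nabla\Lambda$ is a diffeomorphism of $\mathbf R^n$ onto the interior of $L$.

Put $h=1/\|\xi\|_K\in(0,\infty]$ and $\sigma=\min(h,\frac12)$. The substitution $z\mapsto(1-\sigma)z$ gives $\mu_\xi((1-\sigma)L)\ge2^{-n}e^{-1}$. Since $\theta$ is concave,
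$$\theta(y)\ge\int\theta\,d\mu_\xi\ge2^{-n}e^{-1}\sigma.$$
So if $s_n$ is small and $y\in L'$, then $h<\frac12$ and $h\lesssim\theta(y)$. Write $\xi=x/h$ with $x\in\partial K$, and put $H(z)=1-\langle x,z\rangle$. By (4),
$$Z:=\int_Le^{-H/h}dz=\int_0^\infty e^{-s}w(x,sh)\,ds\approx w(x,h),$$
$$\int_LHe^{-H/h}dz\le2h\int_Le^{-H/(2h)}dz\lesssim h\,w(x,h).$$
Thus $\theta(y)\le H(y)\lesssim h$. After decreasing $s_n$, we also have $\langle x,y\rangle>0$.

Let $\Lambda^*$ be the Legendre transform of $\Lambda$, and define $\Omega(y)=\theta(y)^{-\frac{n+1}2}e^{-\Lambda^*(y)}$. We have
$$e^{-\Lambda^*(y)}=\int_Le^{\langle\xi,z-y\rangle}dz=Ze^{H(y)/h}\approx w(x,h).$$
This gives $\Omega(y)\approx\omega_h(x)$. It also gives (i), because $M(y)$ is symmetric about $y$. For $y=(1-s)\eta$ we have $|\frac d{ds}\Lambda^*(y)|=\langle x,\eta\rangle/h\lesssim1/s$, which gives (ii).

Finally, a log-concave probability density $g$ on $\mathbf R^n$ satisfies $\|g\|_\infty^2\det\operatorname{Cov}(g)\le C$. This is the classical bound for the isotropic constant in a fixed dimension. The density of $\mu_\xi$ has maximum $1/Z$, so
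$$dy=\det\nabla^2\Lambda(\xi)\,d\xi\lesssim w(x,h)^2h^{-n-1}\,dh\,d\nu_K(x).\qquad∎$$

---

We turn to the generalized Santaló bodies. Let $\beta\ge\frac{n+1}2$, and write
$$\alpha=\beta-\tfrac{n+1}2,\qquad\Phi(z)=\int_L(1-\langle z,y\rangle)^{-\beta}dy,\qquad V(t)=|K|-|S_\beta(K,t)|.$$
For $\alpha>0$ put $q=\frac1{2\alpha}$ and $p=n(2\beta-n-2)$. Then
$$O_p(L)=\int_{\partial L}k_L^{1-q}\,d\nu_L,$$
and $\beta=\frac{n+2}2$ corresponds to $q=1$.

The function $\Phi$ is smooth and strictly convex in the interior of $K$, and $\Phi(0)=|L|$. For $t>|L|$ and $x\in\partial K$, define $d_t(x)\ge0$ by $(1-d_t(x))x\in\partial S_\beta(K,t)$. For $0<d<1$ we have $d_t(x)>d$ if and only if $\Phi((1-d)x)>t$.

Since $\Phi((1-d)x)\le|L|d^{-\beta}$, we have $d_t\le\varepsilon_t:=(|L|/t)^{1/\beta}$. By polar coordinates,
$$(1-\varepsilon_t)^{n-1}\int d_t\,d\nu_K\le V(t)\le\int d_t\,d\nu_K.\tag{6}$$
Write $1-\langle(1-d)x,y\rangle=d+(1-d)(1-\langle x,y\rangle)$. Fubini's theorem then gives
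$$\Phi((1-d)x)=\frac{\beta\,d^{-\alpha}}{(1-d)^{\frac{n+1}2}}\int_0^\infty\frac{s^{\frac{n+1}2}}{(1+s)^{\beta+1}}\ \omega_{\frac{sd}{1-d}}(x)\,ds.\tag{7}$$

The next lemma detects the flat points of $L$, which are invisible from the normal points of $K$.

**Lemma 5.** *If $q\ge1$, then $\liminf_{t\to\infty}t^{2q}V(t)\gtrsim O_p(L)$.*

**Proof.** We have $\Phi((1-h)x)\ge(2h)^{-\beta}w(x,h)$. So $\Phi((1-h)x)>t$ as soon as $\omega_h(x)>2^\beta th^\alpha$. By Lemma 4 (iii), for a suitable $C_1$,
$$V(t)\gtrsim\int_{U_t}\Omega(y)^{-2}dy,\qquad U_t=\{y\in L':\Omega(y)\ge C_1t\,\theta(y)^\alpha\}.$$

Fix a normal point $\eta\in\partial L$ and put $\Omega_\eta(s)=\Omega((1-s)\eta)$. By Lemmas 1 (ii) and 4 (i),
$$\liminf_{s\to0}\Omega_\eta(s)\ge v_{n-1}k_L(\eta)^{-1/2}>0.$$
Hence $s^{-\alpha}\Omega_\eta(s)\to\infty$ as $s\to0$. Given $C_2$, for large $t$ there is therefore $s_t\le s_n/2$ with $\Omega_\eta(s_t)=C_2ts_t^\alpha$, and necessarily $s_t\to0$.

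By Lemma 4 (ii) we can fix $C_2$ so that $(1-s)\eta\in U_t$ for all $s\in[s_t/2,s_t]$. Then
$$t^{2q}\int_0^{s_n}(1_{U_t}\Omega^{-2})((1-s)\eta)\,(1-s)^{n-1}ds\gtrsim t^{2q}s_t\,\Omega_\eta(s_t)^{-2}\approx\Omega_\eta(s_t)^{2q-2}.$$
As $q\ge1$, the lower limit of the last expression is $\gtrsim k_L(\eta)^{1-q}$. Integrate over $\eta$ and apply Fatou's lemma. ∎

**Theorem 6.** *Let $K$ be any convex body in $\mathbf R^n$ with $0$ in its interior. Let $\beta>\frac{n+1}2$, $\beta\ne\frac{n+2}2$. Then, in $[0,\infty]$,*
$$\lim_{t\to\infty}\Big(\frac t{c_{n,\beta}}\Big)^{\frac2{2\beta-n-1}}\big(|K|-|S_\beta(K,t)|\big)=O_{n(2\beta-n-2)}(K^0).$$

**Remarks.** (i) Exchanging $K$ and $K^0$ gives a geometric interpretation of $O_p(K)$ for every convex body and every $p>-n$, $p\ne0$.

(ii) For $\beta>\frac{n+2}2$ the limit is finite. By (3), which in this range is Hug's formula [H 2], it equals $O_{n/(2\beta-n-2)}(K)$.

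(iii) For $\beta<\frac{n+2}2$ the two sides of Hug's formula can differ. If $K$ is a polytope, then $\int k_K^q\,d\nu_K=0$, while the limit in Theorem 6 is infinite.

**Proof of Theorem 6.** Write $c=c_{n,\beta}$ and $f_t=(t/c)^{2q}d_t$. By (6) we must show that $\int f_t\,d\nu_K\to O_p(L)$.

Since $\beta B(\frac{n+3}2,\alpha)=c/a_n$, formula (7) reads
$$d^\alpha\Phi((1-d)x)=\frac c{a_n(1-d)^{\frac{n+1}2}}\int\omega_{\frac{sd}{1-d}}(x)\,d\pi(s),\tag{8}$$
where $\pi$ is a probability measure on $(0,\infty)$. At a normal point, $\omega_h(x)$ is bounded in $h$. So Lemma 1 (i) shows that (8) tends to $c\,k_K(x)^{1/2}$ as $d\to0$.

For $\sigma>0$ and $d=\sigma(c/t)^{2q}<1$,
$$f_t(x)>\sigma\iff d^\alpha\Phi((1-d)x)>c\,\sigma^\alpha.\tag{9}$$
Hence $f_t\to k_K^q$ almost everywhere. For every $q>0$, including $q=1$, Fatou's lemma and (3) give
$$\liminf_{t\to\infty}(t/c)^{2q}V(t)\ge\int_{\{k_L>0\}}k_L^{1-q}\,d\nu_L.\tag{10}$$

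If $q>1$ and $O_p(L)=\infty$, the theorem follows from Lemma 5. In the remaining cases, either $q<1$, or $q>1$ and $O_p(L)<\infty$, which forces $k_L>0$ almost everywhere. In both cases $\int k_K^q\,d\nu_K=O_p(L)$ by (3). By Vitali's convergence theorem it remains to prove the following.

*Claim.* In these two cases the functions $f_t$, $t\ge2^\beta|L|$, are uniformly integrable.

*Proof of the Claim.* Let $\lambda=2^{-\frac{n+3}2}a_n\sigma^\alpha$, with $\sigma$ so large that $\lambda>|L|$. Suppose that $f_t(x)>\sigma$. Then $d<d_t(x)\le\frac12$, and (8) and (9) give $\int\omega\,d\pi>2\lambda$, where $\omega$ stands for $\omega_{sd/(1-d)}(x)$.

Hence $\int\omega1_{\{\omega\ge\lambda\}}d\pi\ge\lambda$, and so $\int\omega^21_{\{\omega\ge\lambda\}}d\pi\ge\lambda^2$. Integrating over $x$ and applying Lemma 3 for each $s$, we get
$$\nu_K\{f_t>\sigma\}\le C\sigma^{-1/q}\,\nu_L\{k_L\le C\sigma^{-1/q}\}.$$
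The right-hand side does not depend on $t$. If $q<1$, it is integrable in $\sigma$ at infinity. If $q>1$, Fubini's theorem shows that its integral over $(0,\infty)$ is a constant multiple of $\int k_L^{1-q}d\nu_L=O_p(L)$, which is finite. The Claim and the theorem follow. ∎

At the excluded exponent, formula (1) would give the value $O_0(K^0)=n|K^0|$.

**Theorem 7.** *Let $\beta=\frac{n+2}2$ and $Q(t)=(t/c_{n,\beta})^2\big(|K|-|S_\beta(K,t)|\big)$.*

*(i) There is $\gamma_n>0$ such that, for every convex body $K$ with $0$ in its interior,*
$$\max\big\{\nu_L\{k_L>0\},\ \gamma_n|K^0|\big\}\le\liminf_{t\to\infty}Q(t)\le\limsup_{t\to\infty}Q(t)\le n|K^0|.$$
*In particular, (1) holds if $K^0$ has positive curvature almost everywhere.*

*(ii) If $K$ is a polytope, then $\lim Q(t)$ exists and is at most $|K^0|$. For $n=2$ it equals $\frac13|K^0|$.*

*(iii) For most convex bodies with $0$ in their interior, in the sense of Baire category, $\limsup Q(t)=n|K^0|$ and $\liminf Q(t)\le|K^0|$.*

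**Remark.** The upper bound in (i) is attained by smooth bodies. We do not determine the best constant $\gamma_n$, nor the exact class of bodies satisfying (1) at this exponent.

**Proof of Theorem 7.** Write $c=c_{n,\beta}=(2\pi)^{\frac{n-1}2}\sqrt\pi/\Gamma(\frac n2+1)$.

(i) The lower bounds are (10) and Lemma 5. For the upper bound, fix $x\in\partial K$, and put $\phi(r)=\Phi(rx)$ and $T(x)=\sup_{0\le r<1}\phi(r)$.

For $|L|<t<T(x)$, the number $r_t=1-d_t(x)$ solves $\phi(r_t)=t$ and depends smoothly on $t$. The derivatives $\phi'$ and $\phi''$ are positive at $r_t$. For $t\ge T(x)$ we have $d_t(x)=0$. Let $k(t,x)$ be the value of $k_{S_\beta(K,t)}$ at $r_tx$.

*Claim.* If $t<T(x)$ and $\varepsilon_t<\frac12$, then
$$k(t,x)\ge(1-2\varepsilon_t)^3\,\frac{27}{2c^2}\,\frac{\phi'(r_t)^5}{\phi''(r_t)^3}.$$

*Proof of the Claim.* Write $r=r_t$. After a volume-preserving linear map we may assume that $x=e_n$, that $\nabla\Phi(rx)=\phi'(r)e_n$, and that the Hessian of $\Phi$ at $rx$, restricted to $e_n^\perp$, is a scalar matrix. Put
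$$\ell=1-ry_n,\qquad m_j=\int_L\ell^{-j}dy,\qquad A_1=\beta m_{\beta+1},\qquad A_2=\beta(\beta+1)m_{\beta+2}.$$
The formula for the curvature of a level set gives
$$k(t,x)=r^{-n-1}\Big(\frac J{\phi'(r)}\Big)^{n-1},\qquad J=\frac{\beta(\beta+1)}{n-1}\int_L|y'|^2\ell^{-\beta-2}dy.$$

We compare $L$ with a paraboloid $P=\{|y'|^2\le2\rho(\ell-\ell_0)\}$, where $\rho,\ell_0>0$. This step is a form of the moment–entropy inequality of [L-Y-Z]. For $j>\frac{n+1}2$,
$$\int_P\ell^{-j}dy=r^{-1}c_{n,j}\,\rho^{\frac{n-1}2}\ell_0^{\frac{n+1}2-j}.$$
We choose $\rho$ and $\ell_0$ so that this equals $m_j$ for $j=\beta+1$ and $j=\beta+2$. Since $\beta c_{n,\beta+1}=\frac12c$ and $\beta(\beta+1)c_{n,\beta+2}=\frac34c$, this means
$$\ell_0=\frac{3A_1}{2A_2},\qquad\rho^{n-1}=\frac{27r^2}{2c^2}\,\frac{A_1^5}{A_2^3}.$$

On $\{\ell>0\}$ the function $(|y'|^2-2\rho(\ell-\ell_0))\ell^{-\beta-2}$ is nonpositive exactly on $P$. Its integral over $L$ is therefore at least its integral over $P$. The terms not involving $|y'|^2$ agree, so
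$$J\ge\frac{\beta(\beta+1)}{n-1}\int_P|y'|^2\ell^{-\beta-2}dy=\rho A_1.$$
The last equality follows by integrating in $y'$ and then by parts in $\ell$. Since $r\phi'(r)=\beta(m_{\beta+1}-m_\beta)\le A_1$, we obtain
$$k(t,x)\ge r^{-2}\rho^{n-1}=\frac{27}{2c^2}\frac{A_1^5}{A_2^3}.$$

By Hölder's inequality, $m_{\beta+1}/m_{\beta+2}\le m_\beta/m_{\beta+1}\le(m_0/m_\beta)^{1/\beta}=\varepsilon_t$. Hence
$$r^2\phi''(r)=\beta(\beta+1)(m_{\beta+2}-2m_{\beta+1}+m_\beta)\ge(1-2\varepsilon_t)A_2 .$$
Together with $A_1\ge r\phi'(r)$ and $r<1$, this proves the Claim.

Fix $t_0$ with $\varepsilon=\varepsilon_{t_0}<\frac12$. Since $\dot r_t=1/\phi'(r_t)$, the Claim gives, for $t_0<t<T(x)$,
$$\frac d{dt}\,\dot r_t^{-1/3}=\frac13\,\phi''(r_t)\,\phi'(r_t)^{-5/3}\ge(1-2\varepsilon)\big(2c^2k(t,x)\big)^{-1/3}.$$
Integrating from $t_0$ and using Jensen's inequality,
$$\dot r_t\le\frac{2c^2}{(1-2\varepsilon)^3}\Big(\int_{t_0}^tk(s,x)^{-1/3}ds\Big)^{-3}\le\frac{2c^2}{(1-2\varepsilon)^3(t-t_0)^4}\int_{t_0}^tk(s,x)\,ds.$$

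For $s\ge t_0$ the body $S=S_\beta(K,s)$ contains $(1-\varepsilon)K$, and radial projection carries $r_s^n\,d\nu_K$ to $\nu_S$. By (D) applied to $S$,
$$\int_{\{T>s\}}k(s,x)\,d\nu_K(x)\le(1-\varepsilon)^{-n}n|S^0|\le(1-\varepsilon)^{-2n}n|L|.$$
Now $d_t(x)=\int_t^{T(x)}\dot r_s\,ds$ when $t<T(x)$. So (6) and Fubini's theorem yield
$$V(t)\le\frac{c^2\,n|L|}{(1-2\varepsilon)^3(1-\varepsilon)^{2n}(t-t_0)^2}.$$
Let $t\to\infty$, and then $t_0\to\infty$.

(ii) Let $x_1,\dots,x_m$ be the vertices of $K$, and $F_1,\dots,F_m$ the corresponding facets of $L$. On the interior of the tangent cone of $K$ at $x_i$, define
$$\Psi_i(z)=\frac2n\int_{F_i}\langle x_i-z,\eta\rangle^{-n/2}d\nu_L(\eta).$$
Put $\Psi=\sum\Psi_i$ on the interior of $K$. As $a\to1$, we have $\int_0^1(1-sa)^{-\beta}s^{n-1}ds\sim\frac2n(1-a)^{-n/2}$. Polar coordinates in $L$ therefore give, for every $\varepsilon>0$,
$$(1-\varepsilon)\Psi-O(1)\le\Phi\le(1+\varepsilon)\Psi+O(1),$$
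where the bounded terms depend on $\varepsilon$ and $K$.

Normalize so that $x_i=e_n$ and $F_i=F\times\{1\}$; then $\nu_L(F_i)=|F|$. Parametrize the cone by $z=x_i+r(\zeta,-1-h_F(\zeta))$, with $r>0$ and $\zeta\in\mathbf R^{n-1}$. Then $dz=r^{n-1}dr\,d\zeta$ and $\Psi_i(z)=r^{-n/2}G_i(\zeta)$, where
$$G_i(\zeta)=\frac1{\Gamma(\frac n2+1)}\int_0^\infty\tau^{\frac n2-1}e^{-\tau}\int_Fe^{-\tau(h_F(\zeta)-\langle\zeta,\eta'\rangle)}d\eta'\,d\tau.$$
Lemma 2 in $\mathbf R^{n-1}$ and Minkowski's integral inequality give $\|G_i\|_2\le c|F|^{1/2}$. Consequently
$$t^2|\{\Psi_i>t\}|=\tfrac1n\|G_i\|_2^2\le\tfrac{c^2}n\,\nu_L(F_i).$$

The sets $\{\Psi_i>t\}$ are dilates about $x_i$ of one set of finite measure. So for every neighborhood $U_i$ of $x_i$, we have $|\{\Psi_i>t\}\setminus U_i|=o(t^{-2})$. Choose the $U_i$ disjoint, and such that $K$ coincides with its tangent cone in $U_i$. Then $\{\Psi>t\}$ contains, up to a null set, the disjoint sets $\{\Psi_i>t\}\cap U_i$. It is contained in
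$$\bigcup_i\{\Psi_i>(1-\varepsilon)t\}\ \cup\ \bigcup_i\big(\{\Psi_i>\varepsilon t/m\}\setminus U_i\big).$$
It follows that
$$\lim_{t\to\infty} Q(t)=\frac1{nc^2}\sum_i\|G_i\|_2^2\le\frac1n\nu_L(\partial L)=|L|.$$

For $n=2$, a shear makes $F=[-l/2,l/2]$. Then $G_i(\zeta)=|\zeta|^{-1}\ln(1+l|\zeta|)$ and $\|G_i\|_2^2=2\pi^2l/3$. Since $c^2=2\pi^2$ and the lengths $l$ add up to $2|L|$, the limit is $|L|/3$.

(iii) If $K_j\to K$, the corresponding functions $\Phi$ converge pointwise in the interior of $K$. The level sets of $\Phi$ are null sets. So for fixed $t$, the ratio $Q(t)/|K^0|$ is continuous in $K$. For each integer $j\geq1$, the sets
$$\{K:Q(t)>(n-\tfrac1j)|K^0|\text{ for some }t>j\},\qquad\{K:Q(t)<(1+\tfrac1j)|K^0|\text{ for some }t>j\}$$
are therefore open. They are dense, because the first contains the $C^2_+$ bodies and the second contains the polytopes. Intersect over $j$ and use (i). ∎

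Next we consider the endpoint $\beta=\frac{n+1}2$, which corresponds to $p=-n$. Put
$$b_n=2^{\frac{n-1}2}v_{n-1},\qquad R=\operatorname*{ess\,sup}_{\partial L}\,k_L^{-1/2}\in(0,\infty].$$

**Proposition 8.** *For every convex body $K$ with $0$ in its interior,*
$$\lim_{t\to\infty}\frac1t\,\ln\frac1{|K|-|S_{\frac{n+1}2}(K,t)|}=\frac1{b_nR}.$$

**Remark.** For smooth bodies $R=\max f_L^{1/2}h_L^{(n+1)/2}$, where $f_L$ is the curvature function, and this is Remark (ii) after Proposition 7 of [M-W 2]. In the arXiv version of that paper, the factor $v_{n-1}$ appears in the proof but is missing from the statement.

**Proof of Proposition 8.** With $\alpha=0$, formula (7) gives, for every $x\in\partial K$,
$$\liminf_{d\to0}\frac{\Phi((1-d)x)}{\ln(1/d)}\ge\frac{n+1}2\liminf_{h\to0}\omega_h(x).\tag{11}$$

*The case $R=\infty$.* For a normal point $\eta\in\partial L$ and $x=\eta^*\in\partial K$, the region $M((1-s)\eta)$ lies in the cap $\{\langle x,\cdot\rangle\ge1-2s\}$. Let $R'>0$. By Lemma 1 (ii) and (11), there is $x$ with $\Phi((1-d)x)>R'\ln(1/d)$ for all small $d$.

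Take $d=e^{-t/R'}$ with $t$ large. The point $z=(1-d)x$ lies outside the convex set $S_\beta(K,t)$. If $B(0,r_0)\subset K$, then $B(z,dr_0)\subset K$, and at least half of this ball is outside $S_\beta(K,t)$. So $V(t)\ge\frac12v_nr_0^ne^{-nt/R'}$. Since $R'$ is arbitrary, the limit is $0$.

*The case $R<\infty$.* Now $k_L>0$ almost everywhere, so $R=\operatorname{ess\,sup}k_K^{1/2}$ by (D). Let $0<R'<R$. By Lemma 1 (i) and (11), there are $d_0>0$ and a set of positive $\nu_K$-measure on which $\Phi((1-d)x)>b_nR'\ln(1/d)$ for all $d<d_0$. On this set $d_t>e^{-t/(b_nR')}$ for large $t$. By (6), the upper limit in the proposition is at most $1/(b_nR)$.

For the lower limit it suffices, by (6), to show that
$$\Phi((1-d)x)\le(b_nR+o(1))\ln(1/d)\qquad\text{uniformly in }x\in\partial K.\tag{12}$$
We use the reverse logarithmic Sobolev inequality of [A-K-S-W], in the form without smoothness assumptions [C+, Theorem 1]. It says that if $d\mu=e^{-\varphi}dy$ is a log-concave probability measure on $\mathbf R^n$, then
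$$\int\ln\det\nabla^2\varphi\,d\mu\le n\ln(2\pi e)-2\int\varphi\,d\mu.$$

Let $\psi(y)=\frac12+u_L(y)-\langle x,y\rangle\ge0$, so that $\det\nabla^2\psi\ge R^{-2}$ almost everywhere. Put
$$I(\tau)=\int_{\mathbf R^n}e^{-\tau\psi}dy,\qquad g(\tau)=\ln\frac{\tau^{n/2}I(\tau)}{(2\pi)^{n/2}R}.$$
For $\varphi=\tau\psi+\ln I(\tau)$ the inequality yields $g(\tau)\le\frac n2-\tau\int\psi\,d\mu=\tau g'(\tau)$. So $g(\tau)/\tau$ is nondecreasing. Its limit at infinity is at most $0$, because $I$ is nonincreasing. Hence $g\le0$, that is, $I(\tau)\le R(2\pi/\tau)^{n/2}$.

With $H(\eta)=1-\langle x,\eta\rangle$ we have $\psi(s\eta)=\frac12(s-1)^2+sH(\eta)$. Keeping only the range $|s-1|\le\varepsilon$,
$$(1-\varepsilon)^{n-1}\int_{-\varepsilon}^\varepsilon e^{-\tau s^2/2}ds\int_{\partial L}e^{-(1+\varepsilon)\tau H}d\nu_L\le R\Big(\frac{2\pi}\tau\Big)^{n/2}.$$
Polar coordinates also give
$$Z(\tau):=\int_Le^{-\tau(1-\langle x,y\rangle)}dy\le|L|e^{-\varepsilon\tau}+\frac1\tau\int_{\partial L}e^{-(1-\varepsilon)\tau H}d\nu_L.$$
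Since $\varepsilon$ is arbitrary, $Z(\tau)\le(R+o(1))(2\pi)^{\frac{n-1}2}\tau^{-\frac{n+1}2}$ as $\tau\to\infty$, uniformly in $x$. Now (12) follows from
$$\Phi((1-d)x)=\frac1{\Gamma(\frac{n+1}2)}\int_0^\infty\tau^{\frac{n-1}2}e^{-\tau d}Z((1-d)\tau)\,d\tau$$
and the identity $(2\pi)^{\frac{n-1}2}/\Gamma(\frac{n+1}2)=b_n$. ∎

The same lemmas apply to the convex floating body $K_\delta$. This is what remains of $K$ after removing all open half-spaces that cut off volume at most $\delta$. The following result is [M-W 2, Theorem 8] for $C^2_+$ bodies, and the unweighted case of [B-W, Theorem 3.7] for $C^{1,1}$ bodies. We use the normalizing constant of [B-W].

**Theorem 9.** *For every convex body $K$ with $0$ in its interior, in $[0,\infty]$,*
$$\lim_{\delta\to0}\Big(\frac{a_n}\delta\Big)^{\frac2{n+1}}\big(|(K_\delta)^0|-|K^0|\big)=O_{-\frac n{n+2}}(K^0)=\int_{\partial L}k_L^{-\frac1{n+1}}d\nu_L.$$

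**Proof of Theorem 9.** For $\eta\in\partial L$ put
$$g_\delta(\eta)=1-h_{K_\delta}(\eta),\qquad w^*(\eta,h)=|\{z\in K:\langle z,\eta\rangle\ge1-h\}|.$$
Then $g_\delta\to0$ uniformly, and
$$|(K_\delta)^0|-|L|=\frac1n\int\big((1-g_\delta)^{-n}-1\big)d\nu_L=(1+o(1))\int g_\delta\,d\nu_L.$$

If $w^*(\eta,h)\le\delta$, then $g_\delta(\eta)\ge h$. So Lemma 1 (i), with $K$ and $L$ exchanged, gives
$$\liminf_{\delta\to0}(a_n/\delta)^{\frac2{n+1}}g_\delta\ge k_L^{-\frac1{n+1}}\qquad\text{almost everywhere}.$$
By Fatou's lemma we may assume that the integral in the theorem is finite. In particular, $k_L>0$ almost everywhere.

Define $\rho_\delta(x)$ by $(1-\rho_\delta(x))x\in\partial K_\delta$. It is proved in [S-W 1] that $(a_n/\delta)^{\frac2{n+1}}\rho_\delta(x)\to k_K(x)^{\frac1{n+1}}$ for almost every $x\in\partial K$. Since $g_\delta(x^*)\le\rho_\delta(x)$, fact (D) shows that $(a_n/\delta)^{\frac2{n+1}}g_\delta\to k_L^{-\frac1{n+1}}$ almost everywhere. Vitali's theorem will finish the proof once we have the following estimate, whose right-hand side is integrable over $\sigma\in(0,\infty)$.

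*Claim.* If $\max g_\delta<s_n$, then for all $\sigma>0$,
$$\nu_L\{g_\delta>\sigma\delta^{\frac2{n+1}}\}\le C\,\nu_L\{k_L\le C\sigma^{-(n+1)}\}.$$

*Proof of the Claim.* Let $h=\sigma\delta^{\frac2{n+1}}$, and suppose that $g_\delta(\eta)>h$; then $h<s_n$. The cap $\{z\in K:\langle z,\eta\rangle\ge1-h\}$ misses $K_\delta$. So its centroid lies in a half-space that cuts off volume at most $\delta$ from $K$. Grünbaum's inequality gives $w^*(\eta,h)\le e\delta$.

Let $y=(1-h)\eta$ and $W=(L-y)^0$. By [M-W 1, Lemma 3], and by (4) and (7) with $K$ and $L$ exchanged,
$$|W|=\int_K(1-\langle z,y\rangle)^{-n-1}dz\lesssim h^{-n-1}w^*(\eta,h)\lesssim h^{-n-1}\delta.$$
The polar of the symmetric body $M(y)-y$ is the convex hull of $W\cup-W$. By the Rogers–Shephard inequality its volume is at most $4^n|W|$. By John's theorem, the volume product of a symmetric body is bounded below by a constant depending only on $n$. Hence $|M(y)|\gtrsim h^{n+1}/\delta$, and Lemma 4 (i) gives $\Omega(y)\gtrsim\sigma^{\frac{n+1}2}$.

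By Lemma 4 (ii), the same bound holds throughout
$$U=\{(1-s)\eta:g_\delta(\eta)>h,\ h/2\le s\le h\}.$$
By Lemma 4 (iii), the points of $U$ correspond to pairs $(x,h')$ with $h'\approx h$, $h'<\frac12$ and $\omega_{h'}(x)\gtrsim\sigma^{\frac{n+1}2}$. Integrating the estimate of Lemma 3 over these $h'$, we get
$$h\,\nu_L\{g_\delta>h\}\lesssim|U|\lesssim h\,\nu_L\{k_L\le C\sigma^{-(n+1)}\}.$$
This is the Claim, and the theorem follows. ∎
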